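\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbf E}
\newcommand{\av}[1]{\langle #1\rangle}
\title{Full Replica Symmetry Breaking in a Finite Dimensional Nearest Neighbor Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In every dimension $D\ge3$ we construct a nearest neighbor Ising spin glass with independent centered Gaussian couplings whose overlaps converge to a Ruelle probability cascade. For every $\beta>1$ the limiting overlap distribution has an atomless part, and it can be made arbitrarily close to that of the Sherrington--Kirkpatrick model. Ultrametricity, Guerra's sum rule, non self-averaging and the equality of block and global overlaps hold exactly in the limit. The standard deviations of the couplings are not constant: they form a translation invariant ergodic field with finite mean.
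\end{abstract}

\section{Introduction}

The purpose of this paper is to prove that Parisi's picture can hold in three dimensions with nearest neighbor interactions. Marinari \cite{Mar} collected numerical evidence for it in the Edwards--Anderson model: a broad $P(q)$, sample to sample fluctuations obeying Guerra's relation, broad block overlaps and ultrametricity. Newman and Stein \cite{NS} argued against it in all finite dimensions.

In fixed dimension the link overlap is known to be stochastically stable \cite{AD}, and ultrametric after a perturbation \cite{CMS}, but these results allow it to be constant. The Parisi law has been obtained for local overlaps when the range \cite{FT} or the dimension \cite{Goel,ALMP} tends to infinity. Franz, Parisi and Ricci-Tersenghi \cite{FPR} proved that the overlap fluctuates in long range models, leaving open both ultrametricity and the number of steps of symmetry breaking. Short range systems designed to have infinitely many states appear in \cite{EHM,WF}. Here the dimension and the range are fixed, and we obtain exact ultrametricity with infinitely many steps.

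The Hamiltonian is
\[
H=-\sum_e s_eg_e\sigma_e,\qquad \sigma_e=\sigma_x\sigma_y\quad\text{for }e=\{x,y\}.
\]
The sum is over nearest neighbor bonds in $\mathbb Z^D$, $\sigma_x=\pm1$, and the $g_e$ are independent standard Gaussians. We call $s_e\ge0$ the \emph{strength} of $e$. The random choices that define $s$ form the \emph{environment}, with average $\EE$. For a fixed environment, $\E\av{\cdot}$ and $\PP$ refer to the $g_e$ and to independent replicas $\sigma^1,\sigma^2,\dots$ at inverse temperature $\beta$. Put
\[
\tau^{ab}_x=\sigma^a_x\sigma^b_x,\qquad \tau^{ab}_e=\sigma^a_e\sigma^b_e,\qquad q_A^{ab}=|A|^{-1}\sum_{x\in A}\tau_x^{ab}.
\]
Omitted replica indices are $12$. We describe overlap laws by their quantile functions, Parisi's $q(x)$, with the norm of $L^2[0,1]$.

We use three results of mean field theory.

\smallskip\noindent(M1) \cite{PanU,PanB} Let $R$ be an exchangeable positive semidefinite array with unit diagonal. Suppose that it satisfies the Ghirlanda--Guerra identities \cite{GG}
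\begin{equation}\label{GG}
r\,\E\av{F\phi(R^{1,r+1})}=\E\av F\,\E\av{\phi(R^{12})}+\sum_{l=2}^r\E\av{F\phi(R^{1l})}
\end{equation}
for all continuous $\phi$ and continuous functions $F$ of the overlaps of $r$ replicas. Then $R$ is nonnegative and ultrametric, and its law is determined by the law $\zeta$ of $R^{12}$. It is the Ruelle cascade $\mathrm{RPC}(\zeta)$.

\smallskip\noindent(M2) \cite{ASS}, \cite[Chapters 1 and 3]{PanB} Consider a sequence of random Gibbs measures, with Gaussian fields $z,z'$ of variances $1$ and $1/2$ that are independent of the measures. Suppose that the covariance arrays of the fields at sampled configurations converge in law to $R$ and $(R^{ab})^2/2$, where $R\sim\mathrm{RPC}(\zeta)$. Then
\[
\E\log\av{\cosh\beta z}-\E\log\av{e^{\beta z'}}\to\mathcal P_\beta(\zeta),
\]
the Parisi functional. It is jointly continuous and has a unique minimizer $\zeta_\beta$ \cite{AC}. Its minimum is the Sherrington--Kirkpatrick (SK) free energy $\mathcal P_*=\lim N^{-1}\E\log(2^{-N}Z_N^{SK})$ \cite{Tal}.

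\smallskip\noindent(M3) \cite{Lop} For $\beta>1$ the support of $\zeta_\beta$ is an interval $[0,q_\beta]$ with $q_\beta>0$, and $\zeta_\beta$ has a density on $(0,q_\beta)$.

\smallskip
Let $f_\beta$ be the quantile function of $\zeta_\beta$.

\begin{theorem}
Let $D\ge3$, $0<\varepsilon<1$, and let $I\subset(0,\infty)$ be a compact interval. There are a translation invariant ergodic field $s$ with $\EE s_e<\infty$, and random cubes $\Lambda_n\uparrow\mathbb Z^D$, with the following property. For every $\beta>0$ there is a nonrandom law $\zeta$ on $[0,1]$, with quantile function $f$, such that for the Gibbs measure in $\Lambda_{n'}$, with free or periodic boundary conditions and any $n'\ge n\to\infty$:
\begin{enumerate}
\item The law of $(q^{ab}_{\Lambda_n})$ given the environment converges weakly, in probability, to that of $(\epsilon_a\epsilon_bR^{ab})$. Here $R\sim\mathrm{RPC}(\zeta)$ and the $\epsilon_a$ are independent fair signs.
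\item $f$ is nonconstant on every open interval on which $f_\beta$ is nonconstant. For $\beta>1$ the atomless part of $\zeta$ has mass at least $\zeta_\beta((0,q_\beta))>0$.
\item $\|f-f_\beta\|\le\varepsilon$ if $\beta\in I$.
\item $\EE\,\E\av{(q_{\Lambda_n}-q_{\Lambda_{n'}})^2}\to0$.
\end{enumerate}
\end{theorem}

The theorem does not cover the homogeneous case $s\equiv1$, which remains open.

We place finite SK systems of larger and larger sizes in the lattice, each size with positive density. Sparse probes at all scales lock their overlaps together. Section 2 gives the construction, Section 3 shows that the probes force approximate ultrametricity with summable errors, and Section 4 identifies the limit.

Several tools are borrowed. The log-concavity of the disorder given one replica is used in \cite{MMP,ALMP,FPR}. In \cite{ALMP} it also serves to decouple overlaps from local couplings, and the cavity method identifies the Parisi measure. The invariance, duplication and synchronization arguments are quantitative versions of Panchenko's \cite{PanU,PanS}; see \cite{Jag} for an earlier quantitative form of ultrametricity. The wiring is in the spirit of \cite{KB}, and the use of hidden spins in that of \cite{DC}.

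\section{The Model}

Constants $C,c>0$ depend on $D$ and, locally uniformly, on $\beta$. Estimates at level $n$ are meant for large $n$. They hold for all $n\ge1$ when $\beta\in I$ and the initial scale $L_0$ is large.

\subsection{Gaussian Couplings}

\begin{lemma}\label{basic}
The following hold on any finite graph, with any strengths.

(a) $\PP(\tau_e=-1)\le1/(\beta s_e)$.

(b) The variables $y_e=g_e\sigma^1_e$ satisfy $\mathrm{Var}\,\Psi(y)\le\E\av{|\nabla\Psi|^2}$ for Lipschitz $\Psi$. Setting to zero the strengths on a set $\mathcal D$ of bonds with $s_e\le1$ moves the law of $y$ by at most $(4\beta|\mathcal D|)^{1/2}$ in the Wasserstein distance $W_2$.

(c) Attaching a tree at one site does not change the law of the old spins. Subdividing $e$ into two bonds in series, of strengths $s_e$ and $s'$, changes the law of $\tau^{12}$ on the old sites by at most $2(1+\beta s_e)/(\beta s')$ in total variation.
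\end{lemma}

\begin{proof}
(a) Integration by parts gives $1\ge\E g_e\av{\sigma_e}=2\beta s_e\PP(\tau_e=-1)$.

(b) By gauge invariance of the partition function $\mathcal Z$, the density of $y$ is proportional to $\exp(-|y|^2/2+\beta\sum s_ey_e-\log\mathcal Z(y))$. Since $\log\mathcal Z$ is convex, the first claim is the Brascamp--Lieb inequality \cite{BL}. The logarithms of the two densities in the second claim differ by at most $2\beta\sum_{\mathcal D}|y_e|$. The relative entropy is thus at most $2\beta|\mathcal D|$, and $W_2^2$ is at most twice the relative entropy \cite{OV}.

(c) The spins of an attached tree sum to a constant. For the subdivision, let $e'$ be the new bond. Flipping the middle site shows that $\sigma_{e'}\ne\operatorname{sign}g_{e'}$ has Gibbs probability at most $\min(1,e^{-2\beta(s'|g_{e'}|-s_e|g_e|)})$. The mean of this bound is at most $(1+\beta s_e)/(\beta s')$. Conditioning on the opposite event gives the old model, with $g_e$ multiplied by an independent sign.
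\end{proof}

\subsection{Cells, Blocks and Probes}

Let $\kappa=10^{-5}D^{-2}$, and let $j$ be the least integer with $(1+\kappa)^j\ge100D$. Define
\begin{gather*}
b_n=\lceil L_{n-1}^\kappa\rceil,\qquad \ell_n=\lceil L_{n-1}^{1/8}\rceil,\qquad L_n=b_n(L_{n-1}+\ell_n),\\
M_n=\lceil L_n^\kappa\rceil,\quad p_n=\lfloor(\log M_n)^{1/11}\rfloor,\quad \eta_n=p_n^{-1/20},\quad \delta_n=\exp(-\eta_n^{-17}).
\end{gather*}
Then $L_{n-j}^{100D}\le L_n\le L_{n-j}^{200D}$ for $n\ge j$. Since $\log L_n\ge(1+\kappa)^n\log L_0$,
\[
\xi_m:=\sum_{n\ge m}\eta_n^{1/4}
\]
is finite, and tends to zero when either $m$ or $L_0$ tends to infinity. All bonds not mentioned below have strength zero.

\emph{Crossbars.} In a cube $[0,L)^D$, row $i$ is the line $(t,0,\dots,0,i)$ and column $i$ is the line $(i,1,0,\dots,0,t)$, $0\le t<L$. Each row is adjacent to each column through one bond. Row $i$, column $i$ and the bond between them form a tree, \emph{slot} $i$. Its \emph{root} is the end $t=L-1$ of the row. For $i<i'$ the bond between row $i$ and column $i'$ is the \emph{junction} of the two slots.

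\emph{Cells.} A cell of generation $k$ is a crossbar of side $L_k$ with $N_k=\lceil L_k^{1/8}\rceil$ slots, whose bonds have strength $L_k^{5/4}$. Its roots are called \emph{nodes}. Choose an integer $\nu$ uniformly in $[(1-\varepsilon/2)N_k,N_k)$, and give strength $\nu^{-1/2}$ to the junctions among the first $\nu$ slots.

In generation $0$ we also cut the region $x_2\ge2$ into $N_0$ equal slabs according to $x_D$, discarding the remainder. We attach to column $i$ a spanning tree of slab $i$, of diameter at most $CL_0$ and strength $L_0^{5/4}$.

\emph{Blocks.} An $n$-block $B$, $n\ge1$, is a cube of side $L_n$ made of $b_n^D$ tiles. Each tile has a cube $[0,L_{n-1})^D$ in its corner. One of these cubes holds a cell of generation $n-1$. Another holds the \emph{switchboard}, a crossbar whose slots have strength $L_n^{5/4}$. The others hold $(n-1)$-blocks or, if $n=1$, cells of generation $0$. The $m$-blocks cover all but a fraction $L_m^{-c}$ of any larger block.

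Let $V_k(U)$ be the set of sites at which nodes of generation $k$ have been placed in $U$. The \emph{list} of $B$ consists of the nonempty sets $V_k(U)$, where $U$ is $B$ or one of its corner cubes. If $n>j$ it also contains the $(n-1)$-blocks of $B$, their union $B^\circ$, and the sets $B^\circ\setminus V_k(B)$. These are fixed sets of lattice sites.

\emph{Probes.} The switchboard has one reference slot, with root $o=o_B$. For each ordered pair $(A,A')$ from the list it has $M_n$ probes. A probe consists of $2p_n$ \emph{terminal} slots and $2p_n$ \emph{hidden} slots. All junctions among these slots and the reference slot have strength one. Each terminal receives a random \emph{target} site, uniform in $A$ for the first $p_n$ terminals and uniform in $A'$ for the others. All random choices are independent. The number $T_n$ of these terminals, said to be of level $n$, satisfies
\begin{equation}\label{Tn}
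T_n\le L_n^{(2D+2)\kappa}\le L_{\max(n-j,0)}^{1/100}.
\end{equation}

\subsection{Wires}

At stage $n=1,2,\dots$ we join terminals of level $n$ to their targets by paths of strength $L_n^{5/4}$, called wires.

In an $m$-block, \emph{lane} $i\le\ell_m/4$ is the set of sites with at least $D-1$ coordinates congruent to $L_{m-1}+i$ modulo the side of a tile. Lanes are connected and disjoint. By (\ref{Tn}) we can reserve one for each terminal of level $m,\dots,m+j-1$ of the enclosing blocks.

A wire enters or leaves a cube at a \emph{port} on the face where $x_1$ is largest. The ports of a crossbar are its roots. The port of lane $i$ is $(L_m-1,L_{m-1}+i,\dots,L_{m-1}+i)$. Distinct ports of a cube have distinct last coordinates. A port of a corner cube is connected to lane $i$ by raising $x_1,\dots,x_{D-1}$ in turn to $L_{m-1}+i$. These connections meet neither each other nor other lanes.

Passing from block to enclosing block in this way, and following shortest paths in the lanes, we obtain disjoint wires of length at most $CL_n$. The route of one wire does not depend on the others. The \emph{margin} of an $m$-block, meaning its last $\ell_m/2$ layers in each direction, contains only the straight ends of outgoing wires.

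It remains to get from a target $x$ of level $n$ to a first port. If $x$ lies in an $(n-j)$-block, outside its margin, this block is the \emph{piece} of the terminal. If $x$ is a node lying in no $(n-j)$-block, the piece is $\{x\}$. Otherwise there is no piece. We connect a terminal if it has a piece that is not the piece of another terminal of level at most $n$.

A node is already a port. A block piece of side $L$ is \emph{opened} at $x$ as follows.
\begin{enumerate}
\item Move its contents by $v\mapsto v+\mathbf 1_{v_1>x_1}e_1+\mathbf 1_{v_2>x_2}e_2$. Subdivide each stretched bond, putting a new bond of strength $L_n^{5/4}$ on the lower side.
\item Bend the outgoing wires inside the margin so that they reach their old ports, with one more such subdivision if parity requires it. They lie in distinct hyperplanes $x_D=\text{const}$, so they stay disjoint.
\item The sites whose first two coordinates are $(x_1+1,x_2+1)$ are now unused. Lead the new wire from $x$ through $x+e_1$ to $x+e_1+e_2$, then along $e_D$ to the last layer, and within that layer to the port $(L-1,0,\dots,0,L-1)$.
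\end{enumerate}
In step 3 the first bond may already be present from step 1. No later stage uses the lanes of an opened block.

We record three estimates. First, each set in a list is spread equally over the $m$-blocks of any $(n-1)$-block that it meets. A target of level $n>m$ therefore falls in a given $m$-block with probability at most $2(L_m/L_{n-1})^D$. In particular,
\begin{equation}\label{rare}
\text{a given site lies in a block piece of level $n$ with probability}\le L_n^{-5/2}.
\end{equation}

Second, call a terminal \emph{regular} if it has a piece that is not contained in the piece of any other terminal. A node of generation $k$ is a piece only at levels $n\le k+j$. It is then the piece of another terminal with probability at most $jL_k^{1/100}/N_k$. With (\ref{rare}), this shows that a terminal of level $n$ is regular except with probability $L_n^{-c}$.

Third, a terminal of level $n$ accounts for total strength at most $CL_n^{9/4}$, and a cell of generation $k\ge1$ for at most $CL_k^{19/8}$. Since $D\ge3$, the contributions per unit volume are summable. Thus
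\begin{equation}\label{budget}
\EE\sum_{e\subset U}s_e\le CL_0^{5/4}|U|\qquad\text{for an $m$-block $U$ before stage $m+j$.}
\end{equation}

Place the origin uniformly in an $n$-block and let $n\to\infty$. This is the usual cutting and stacking construction. It gives a translation invariant arrangement of blocks, in which the origin lies in an $n$-block $\Lambda_n$ for all large $n$, and $\Lambda_n\uparrow\mathbb Z^D$.

By (\ref{rare}) each strength changes finitely often, and this defines $s$. The third estimate and Fatou's lemma give $\EE s_e<\infty$. At stage $m$ the $m$-blocks are independent and identically distributed, and later stages alter a fraction of the sites that vanishes as $m\to\infty$. Spatial averages of bounded local functions therefore converge to constants, so $s$ is ergodic.

From now on we condition on the arrangement, and use free boundary conditions on a block containing all the blocks under discussion. Unless this block lies in a piece, periodic closure only attaches isolated sites to the ends of its outgoing wires. By Lemma \ref{basic}(c) the periodic case follows from the free one.

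\section{The Mean Field Picture}

Fix an $n$-block $B$ and a pair $(A,A')$ from its list, and drop the index $n$ from $p,M,\eta,\delta$. Put
\[
X_B(A)=\tau_o\,q_A,\qquad X=X_B(A),\qquad Y=X_B(A').
\]
The arrays $X$ and $Y$ are scalar products of unit vectors. Let $\hat X$ and $\hat Y$ be the averages of $\tau_o\tau_v$ over the roots $v$ of the first and second group of $p$ terminals of a probe.

\subsection{Stochastic Stability}

Let $\E^0,\PP^0$ refer to the model in which one of the $M$ probes of the pair is chosen uniformly and has its junctions removed. The variables $\hat X,\hat Y$ are those of that probe.

\begin{lemma}\label{probe}
Except on a set of environments of probability $2\delta$, the block $B$ lies in no piece and the following hold. First,
\begin{equation}\label{read}
\PP^0(|\hat X-X|+|\hat Y-Y|>\eta)\le\delta .
\end{equation}
Second, let $F\in[0,1]$ be any function of the arrays $X,Y$ on $r\le p$ replicas, and let $w:[-1,1]^2\to[1,e^p]$. Put $w^{1l}=w(\hat X^{1l},\hat Y^{1l})$, and let $Z=Z(\sigma^1)$ be the Gibbs average of $w^{12}$ over $\sigma^2$. Then $|\E^0\av F-\E\av F|\le\delta$ and
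\begin{equation}\label{inv}
\Big|\E^0\Big\langle FZ^{-r}\prod_{l=2}^rw^{1l}\Big\rangle-\E^0\av F\,\E^0\av{Z^{-1}}\Big|\le\delta .
\end{equation}
Third, $|\E^0\av{Z^{-1}}-\E\av{\bar\Psi}|\le\delta$, where $\bar\Psi$ is a bounded Lipschitz function of the $y_e$ on the junctions of the probes, depending only on $w,n,\beta$.
\end{lemma}

We then call the pair \emph{good}.

\begin{proof}
Fix a probe, and build a comparison environment by ignoring its targets and junctions. The targets $x_i$ are independent of the comparison model. There, by Hoeffding's inequality, $p^{-1}\sum_{i\le p}\tau_o\tau_{x_i}$ is within $\eta/4$ of $X$ except with probability $2e^{-p\eta^2/32}$.

Suppose that all terminals of the probe are regular. The true model with its junctions removed is then obtained from the comparison model by subdividing bonds in at most $2p$ pieces, moving sites within those pieces, and attaching trees at the targets. By Lemma \ref{basic}(c) and (\ref{budget}), the subdivisions cost on average at most $L_n^{-1}$ in total variation. The moved and newly used sites form a fraction at most $L_n^{-c}$ of $A$. By Lemma \ref{basic}(a), $\tau$ has the same value at the two ends of a wire except with probability $CL_n^{-1/4}$.

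The same applies to $Y$. The environment average of the left side of (\ref{read}) is thus at most $4e^{-\eta^{-18}/32}+CpL_n^{-c}\le\delta^2$. By Markov's inequality and (\ref{rare}), outside a set of probability $2\delta$, (\ref{read}) holds and $B$ lies in no piece. Fix such an environment.

Let $y^{(i)}$ collect the variables $y_e$ on the $O(p^2)$ junctions of probe $i$, and let $\bar\Psi=M^{-1}\sum_i\Psi(y^{(i)})$. Substituting $g_e=y_e\sigma^1_e$ on these junctions gives
\begin{equation}\label{cav}
\E\av{\bar\Psi F}=\int\gamma(y)e^{\beta\sum y_e}\Psi(y)\,\Theta(y)\,dy,\qquad
\Theta(y)=\E^0\Big\langle F\,\frac{\prod_{l=2}^rW^{1l}}{\av{W^{1\,\cdot}}^r}\Big\rangle .
\end{equation}
Here $\gamma$ is the standard Gaussian density, $W^{1l}=\exp(\beta\sum y_e\tau_e^{1l})$, and the inner average is over the second replica.

We choose $y$ so that $W$ imitates $w$. Denote by $u_i,u'_i$ and $h_i,h'_i$ the variables $\tau_o\tau_v$ at the terminal and hidden roots. Except with probability $Cp^2L_n^{-1/4}$, each junction variable $\tau_e$ equals the product of $\tau$ at the two roots. After this replacement, $\log W$ is an arbitrary multilinear quadratic polynomial in $u,u',h,h'$, up to its constant term. The polynomial
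\[
\Pi(u,h)=\Big(\sum_iu_i-\sum_ih_i\Big)^2+\sum_{i<p}(1-h_i)(1+h_{i+1})
\]
vanishes when $h$ is the decreasing rearrangement of $u$, and is at least $4$ otherwise. Put $\chi_0=1$ and $\chi_i=(1+h_i)/2$, and likewise for $h'$. When both rearrangements are correct,
\[
\log w(\hat X,\hat Y)=\sum_{i,i'=0}^pa_{ii'}\chi_i\chi'_{i'},
\]
where the $a_{ii'}$ are mixed differences of $\log w$, so $|a_{ii'}|\le2p$. Let $y^*$ give the polynomial
\[
\sum a_{ii'}\chi_i\chi'_{i'}-p^4\Pi(u,h)-p^4\Pi(u',h').
\]
Then $|y^*_e|\le Cp^4$.

Under $\E^0$ the hidden slots are isolated. Thus $h,h'$ are fair signs, independent for different $l$ and independent of $F$ and the terminals. Averaging $W$ over them gives $a\,w\,(1+O(e^{-p^4}))$, with a constant $a=e^{O(p^6)}$.

Let $\Psi$ be $a\gamma^{-1}e^{-\beta\sum y_e}$ times a product of triangular probability densities of half-width $e^{-p^8}$ centered at $y^*$. Its Lipschitz constant is at most $e^{Cp^{10}}$. Near $y^*$ we have $|\log W|\le Cp^6$. Hence $\Theta$ has Lipschitz constant at most $e^{Cp^7}$, and the replacement of junction variables changes it by at most $e^{Cp^7}L_n^{-1/4}$. Recall that $L_n\ge M\ge e^{p^{11}}$. Writing $\Xi(F)$ for the first term of (\ref{inv}), we obtain from (\ref{cav})
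\[
\E\av{\bar\Psi F}=\Xi(F)+O(e^{-p}).
\]
The case $F=1$ is the third claim. Lemma \ref{basic}(b) gives $\mathrm{Var}\,\bar\Psi\le e^{Cp^{10}}/M$, so $\Xi(F)=\E\av F\,\Xi(1)+O(e^{-p})$. Taking $w=1$ compares $\E^0\av F$ with $\E\av F$, and (\ref{inv}) follows.
\end{proof}

Take $w=1+t\phi(\hat X)$ in (\ref{inv}), with $\phi\ge0$ continuous. Let $p\to\infty$ along good pairs, use (\ref{read}), and compare the terms of first order in $t$. This gives (\ref{GG}). By (M1),
\begin{equation}\label{limit}
\text{every limit in law of $X$ along good pairs is a Ruelle cascade.}
\end{equation}

\subsection{Ultrametricity}

To sum errors over the scales we need a rate in (\ref{limit}). Let the pair be good, let $R$ be one of $X$, $Y$, $(X+Y)/2$, and define $\hat R$ accordingly. We identify configurations with unit vectors whose scalar product is $R$. Write $G$ for the random Gibbs measure under $\E^0$.

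\begin{lemma}\label{spread}
Suppose that $\rho=\PP^0(R\le\theta)\ge\eta^5$. Let $\mathcal E$ be an event depending on the $R$-overlaps of $r$ replicas, $2\le r\le2/\eta$, on which $R^{1l}\le\theta$ for all $l\ge2$. Suppose that $P=\PP^0(\mathcal E)\ge\exp(-\eta^{-8})$, and put $\lambda=(64/(\eta P^2))^{2/\rho}$.

With probability at least $\lambda^{-2}$ over $(G,\sigma^2,\dots,\sigma^r)$, there is a probability measure $\bar\mu\le\lambda G$ on $\{\sigma:(\sigma,\sigma^2,\dots,\sigma^r)\in\mathcal E\}$ whose barycenter has squared norm at most $\theta+4\eta$.
\end{lemma}

\begin{proof}
Note that $\lambda\le\exp(\eta^{-14})$. For $1\le t\le\lambda$ take $w=1+t\mathbf 1(\hat R>\theta+\eta)$. Then $Z=1+tS$, where $S(\sigma)=G(\hat R(\sigma,\cdot)>\theta+\eta)$. Put $m(t)=\E^0\av{Z^{-1}}\ge1/(1+t)$. By (\ref{read}) and (\ref{inv}),
\begin{equation}\label{low}
\E^0\av{\mathbf 1_{\mathcal E}Z^{-2}}\ge\E^0\av{\mathbf 1_{\mathcal E}Z^{-r}}\ge Pm-2r(1+t)^r\delta\ge Pm/2 .
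\end{equation}
The same bound for the event $R^{12}\le\theta$ gives
\[
tm'(t)=-m+\E^0\av{Z^{-2}}\ge-(1-\rho/2)m .
\]
As $m(1)\ge1/2$, we get $m(\lambda)\ge\lambda^{\rho/2-1}/2=32/(\eta P^2\lambda)$.

Now set $t=\lambda$ and $\mu(d\sigma^1)=\mathbf 1_{\mathcal E}Z^{-2}G(d\sigma^1)$. By (\ref{low}), its mass satisfies $\E^0\av{|\mu|^2}\ge P^2m^2/4$. Let $K=\mu^{\otimes2}(R>\theta+2\eta)$. Since $S/Z\le1/\lambda$,
\[
\E^0\av K\le\E^0\av{SZ^{-2}}+\delta\le2m/\lambda\le\eta P^2m^2/16 .
\]
The variable $|\mu|^2-K/\eta$ is thus at most one and has mean at least $P^2m^2/8\ge2\lambda^{-2}$. It exceeds $\lambda^{-2}$ with probability at least $\lambda^{-2}$. On that event $\bar\mu=\mu/|\mu|\le\lambda G$ and $\bar\mu^{\otimes2}(R>\theta+2\eta)\le\eta$. The mean of $R$ under $\bar\mu^{\otimes2}$ is then at most $\theta+4\eta$.
\end{proof}

\begin{lemma}\label{ultra}
We have $\PP^0(R\le-5\eta)\le\eta$ and
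\[
\PP^0\big(R^{12}<\min(R^{13},R^{23})-5\sqrt\eta\big)\le\eta .
\]
\end{lemma}

\begin{proof}
If the first bound failed, Lemma \ref{spread} with $\theta=-5\eta$ would produce a vector of negative squared norm.

Suppose that the second fails. Partition $[-1,1]$ into intervals of length $\eta$, and exchange replicas $2$ and $3$ if necessary. We find $a_1<a_2\le a_3$, with $a_2-a_1\ge5\sqrt\eta-\eta$, for which
\[
\mathcal E=\{R^{12}-a_1,\ R^{13}-a_2,\ R^{23}-a_3\in[0,\eta]\}
\]
has probability at least $\eta^5$. Put $\theta=a_3+\eta$, so that $\rho\ge\eta^5$.

Apply Lemma \ref{spread} with replica $2$ as the distinguished one. Here $\log\lambda\le\eta^{-6}$. The mean $v$ of $k=\lceil1/\eta\rceil$ samples from $\bar\mu$ has expected squared norm at most $\theta+5\eta$. By Markov's inequality, $|v|^2\le\theta+6\eta$ with probability at least $\eta/2$.

Let $\mathcal E'$ be the event that each of $k$ new replicas can serve as replica $2$ in $\mathcal E$, and that their mean has $|v|^2\le a_3+7\eta$. Since $\bar\mu\le\lambda G$,
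\[
\PP^0(\mathcal E')\ge\lambda^{-2-k}\eta/2\ge\exp(-\eta^{-8}).
\]
Apply Lemma \ref{spread} to $\mathcal E'$, now distinguishing replica $3$. It gives a barycenter $v'$ with
\[
|v'|^2\le a_3+5\eta,\qquad v\cdot v'\ge a_3,\qquad(v'-v)\cdot\sigma^1\ge a_2-a_1-\eta .
\]
Hence $5\sqrt\eta-2\eta\le|v'-v|\le\sqrt{12\eta}$, which is false for small $\eta$.
\end{proof}

\subsection{Synchronization of the Overlaps}

Write $f[X]$ for the quantile function of $X$ under $\PP$.

\begin{lemma}\label{sync}
Let $A_i$ belong to the list of $B$, let $X_i=X_B(A_i)$, and let $c_i\ge0$ sum to one. Then
\[
\EE\Big\|f\Big[\sum c_iX_i\Big]-\sum c_if[X_i]\Big\|\le C\eta^{1/4}.
\]
\end{lemma}

\begin{proof}
Consider first a good pair. For $u,t\in[-1,1]$ let
\[
\mathcal A=\{X>u+21\sqrt\eta,\ Y\le t-21\sqrt\eta\},\qquad\mathcal B=\{X\le u,\ Y>t\}.
\]
Use (\ref{inv}) with $r=2$, $F=\mathbf 1_{\mathcal A}$ and $w=1+\mathbf 1(\hat X\le u+\eta,\ \hat Y>t-\eta)$. Write $Z=1+S$. Since $Z^{-2}\ge1-2S$ and $Z^{-1}\le1-S/2$,
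\[
\E^0\av{\mathbf 1_{\mathcal A}S}\ge\PP^0(\mathcal A)\PP^0(\mathcal B)/4-C\delta .
\]
Up to an error $\delta$, the left side is at most the probability that
\[
X^{12}>X^{13}+20\sqrt\eta\quad\text{and}\quad Y^{13}>Y^{12}+20\sqrt\eta .
\]
If such a triple is ultrametric within $5\sqrt\eta$ for both $X$ and $Y$, then $X^{23}\le X^{13}+5\sqrt\eta$ and $Y^{23}\le Y^{12}+5\sqrt\eta$. It then violates ultrametricity for $(X+Y)/2$ by more than $5\sqrt\eta$. Lemma \ref{ultra} therefore gives $\min(\PP(\mathcal A),\PP(\mathcal B))\le C\sqrt\eta$.

By Hoeffding's covariance formula,
\begin{align*}
\Delta(X,Y)&:=\int_0^1f[X]f[Y]-\E\av{XY}\\
&=\iint\min\{\PP(X>u,Y\le t),\ \PP(X\le u,Y>t)\}\,du\,dt .
\end{align*}
The shifts in $\mathcal A$ change this integral by $O(\sqrt\eta)$, so $\Delta\le C\sqrt\eta$. For any pair, good or not, $0\le\Delta\le2$. Thus $\EE\Delta(X_i,X_{i'})\le C\sqrt\eta$.

Let $h=\sum c_if[X_i]$ and $\bar h=f[\sum c_iX_i]$. Since $\Delta\ge0$ for any two random variables, $\int h\bar h\ge\int\bar h^2$. Consequently
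\[
\|h-\bar h\|^2\le\int h^2-\int\bar h^2=\sum_{i,i'}c_ic_{i'}\Delta(X_i,X_{i'}).\qedhere
\]
\end{proof}

For a block $U$ let $A(U)$ denote either $U^\circ$, or $V_k(U)$ with $k$ fixed, and put $f_U=f[X_U(A(U))]$. If $U$ is an $(n-1)$-block of $B$, the variables $X_U(V_k(U))$ and $X_B(V_k(U))$ agree up to sign. So do $X_U(U^\circ)$ and $X_B(U)$, up to an error $L_n^{-c}$. All four are nearly nonnegative by Lemma \ref{ultra}. In each case the $L^2$ distance is therefore at most $C\sqrt{\eta_{n-1}}$ on average. Iterating Lemma \ref{sync} gives
\begin{equation}\label{rec}
\EE\,\|f_B-\operatorname{avg}_Uf_U\|\le C\xi_m ,
\end{equation}
where the average is over the $m$-blocks in $B$. This holds for $m>j$ when $A(U)=U^\circ$, and for $m>k$ when $A(U)=V_k(U)$.

\section{Existence of Full Replica Symmetry Breaking}

\subsection{The Overlap of a Cell}

\begin{lemma}\label{cell}
Let $V$ be the set of nodes of a cell of generation $k$ in a $(k+1)$-block $B$. Then
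\[
\EE\,\|f[X_B(V)]-(\nu/N_k)f_\beta\|\le\varepsilon_k ,
\]
where $\varepsilon_k\to0$ as $L_k\to\infty$, uniformly in the volume and locally uniformly in $\beta$.
\end{lemma}

\begin{proof}
Write $N=N_k$, and condition on the environment except for $\nu$. By (\ref{rare}) we may assume that the cell lies in no block piece. By (\ref{Tn}) only $o(N)$ of its slots carry wires. Let $\Phi(\nu,v)$ be $\E\log\mathcal Z$ for the whole system when the junctions among the first $\nu$ slots have variance $v$. Put $\Phi_\nu=\Phi(\nu,1/\nu)$.

Removing the junctions of the slots that carry wires changes $\Phi_\nu$ by $o(N)$, since their total variance is $o(N)$. The other slots are then disconnected from the rest of the system. Replace their junctions by direct couplings between their roots. By Gaussian interpolation and Lemma \ref{basic}(a), this costs at most $CNL_k^{-1/4}$. The trees now sum out, leaving an SK model. Uniformly in $\nu\in[(1-\varepsilon/2)N,N]$,
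\begin{equation}\label{free}
\Phi_\nu=\text{const}+\nu\mathcal P_*+o(N).
\end{equation}

Define
\[
\alpha_\nu=\Phi(\nu+1,1/\nu)-\Phi_\nu,\qquad\alpha'_\nu=\Phi(\nu,1/(\nu-1))-\Phi_\nu .
\]
Both lie in $[0,\beta^2/2]$, and $\Phi_{\nu+1}-\Phi_\nu=\alpha_\nu-\alpha'_{\nu+1}$. By (\ref{free}), the average of $\alpha_\nu-\alpha'_\nu$ over $\nu$ tends to $\mathcal P_*$.

Let $Q=\nu^{-1}\sum_{i\le\nu}\tau_o\tau_i$, where $i$ labels the nodes. Slots beyond $\nu$ without wires are isolated, so $X_B(V)=(\nu/N)Q+o(1)$ in $L^2$.

For all but $o(N)$ values of $\nu$, slot $\nu+1$ is isolated. Flipping it shows that $\alpha_\nu=\E\log\av{\cosh\beta z}$, where $z$ is the field of its new junctions. We may multiply $z$ by $\sigma_o\sigma_{\nu+1}$. Its variance is then one and, by Lemma \ref{basic}(a), its covariance is $Q+o(1)$. Similarly $\alpha'_\nu=\E\log\av{e^{\beta z'}}$, where $z'$ has variance $1/2$ and covariance $Q^2/2+o(1)$.

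The pair $(V,V)$ is good with probability tending to one. By (\ref{limit}), (M2) and compactness, the law of $Q$ is then within $o(1)$ of a law $\zeta'$ on $[0,1]$ such that $\alpha_\nu-\alpha'_\nu=\mathcal P_\beta(\zeta')+o(1)$. The nonnegative variable $\mathcal P_\beta(\zeta')-\mathcal P_*$ thus tends to zero in mean. Since the minimizer is unique, $\zeta'\to\zeta_\beta$ in probability.
\end{proof}

\subsection{The Infinite Volume Limit}

\begin{lemma}\label{conv}
For either choice of $A(\cdot)$, $f_B$ converges in mean to a nonrandom function as the level of $B$ tends to infinity. The convergence is uniform in $B$ and in the volume containing it.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. By compactness, the integrals of finitely many continuous functions $\phi:[-1,1]\to[0,1]$, known to a suitable precision, determine a quantile function within $\epsilon$. Apply the third claim of Lemma \ref{probe} to an $m$-block $U$, with $w=1+\eta_m\phi(\hat X)$. For a good pair it gives
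\[
\E\av{\phi(X_U(A(U)))}=\E\av{\Psi_U}+o(1)\qquad(m\to\infty),
\]
where $\Psi_U=(1-\bar\Psi)/\eta_m$. Fix $m$ so large that this error is well below the required precision and $\xi_m+\delta_m\le\epsilon$.

For $m'>m$, let primes refer to the model made of the $m'$-blocks of $B$, with the construction stopped at stage $m'$. Lemma \ref{probe} holds there with the same proof. Call a connected component of its non-junction bonds a cluster. A cluster consists of one original slot or site, together with attached wires and at most $\sum_{n\le m'}T_n$ terminal slots. It has at most $L_{m'}$ junctions.

Let $\mathcal D$ be the set of junctions of those clusters that meet a piece of level greater than $m'$. Pieces of level $n$ cover on average a fraction at most $CL_n^{-5/2}$ of $B$, so $\EE|\mathcal D|\le|B|/L_{m'}$. Once $\mathcal D$ is deleted, the other clusters form the same isolated subsystem in both models. By Lemma \ref{basic}(b), the two original laws of $y$ on this subsystem satisfy $W_2^2\le16\beta|\mathcal D|$.

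The functions $\Psi_U$ involve disjoint sets of variables, and at most $|\mathcal D|$ of them involve $\mathcal D$. Hence
\[
\sum_U\big(\E\av{\Psi_U}-\E'\av{\Psi_U}\big)^2\le C_m|\mathcal D|,
\]
with $C_m$ independent of $m'$. For large $m'$ it follows that $\EE\operatorname{avg}_U\|f_U-f'_U\|\le C\epsilon$.

The averages of $f'_U$ over different $m'$-blocks are independent and identically distributed. By the law of large numbers and (\ref{rec}), $\limsup\EE\|f_B-h\|\le C\epsilon$ for a nonrandom $h$. These functions $h$ form a Cauchy family as $\epsilon\to0$.
\end{proof}

\subsection{The $P(q)$}

Let $f$ and $f_k$ be the limits in Lemma \ref{conv} for $B^\circ$ and $V_k(B)$. Let $\zeta$ have quantile function $f$.

\emph{Proof of statement 1.} By (\ref{limit}), the law of the array $X_B(B^\circ)$ converges in probability to $\mathrm{RPC}(\zeta)$. Moreover
\[
q_B^{ab}=\sigma_o^a\sigma_o^bX_B^{ab}(B^\circ)+o(1).
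\]
Reversing one replica changes its $\sigma_o$ and preserves $X_B$. The $\sigma_o^a$ are therefore independent fair signs, independent of $X_B$.

\emph{Proof of statement 2.} Use (\ref{rec}) with $m=k+1$, then Lemma \ref{sync} if $k=0$, and then Lemma \ref{cell}. This gives
\begin{equation}\label{close}
\|f_k-a_kf_\beta\|\le\varepsilon_k+C\xi_{k+1},\qquad a_k=\EE\nu/N_k\in[1-\varepsilon/2,1].
\end{equation}
The density $c_k=\lim|V_k(B)|/|B|$ is positive. Apply Lemma \ref{sync} to the partition of $B^\circ$ into $V_k(B)$ and its complement, and let the level tend to infinity. We find that
\[
f-c_kf_k\quad\text{is nondecreasing.}
\]
This relation has no error term, so the smallness of $c_k$ does no harm.

If $f$ is constant on an open interval, then so is every $f_k$. Letting $k\to\infty$ in (\ref{close}) shows that $f_\beta$ is constant there as well. By (M3), for $\beta>1$ the function $f_\beta$ is strictly increasing on an interval of length $\zeta_\beta((0,q_\beta))$. The same is then true of $f$. The atoms of $\zeta$ correspond to the intervals on which $f$ is constant, and statement 2 follows.

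\emph{Proof of statement 3.} The slabs of generation $0$ fill all but a fraction $L_0^{-c}$ of the volume. By (\ref{rare}) and Lemma \ref{basic}(a), $\tau$ at a site of a slab equals $\tau$ at its node except with probability $CL_0^{-1/4}$. Hence $\|f-f_0\|\le CL_0^{-c}$. With (\ref{close}),
\[
\|f-f_\beta\|\le\varepsilon/2+\varepsilon_0+C\xi_1+CL_0^{-c}.
\]
This is at most $\varepsilon$ for all $\beta\in I$ when $L_0$ is large.

\subsection{Block Overlap and Non Self-Averaging}

\emph{Proof of statement 4.} Let $\bar q$ be the average of $q_U$ over the $n$-blocks $U\subset\Lambda_{n'}$. Then $q_{\Lambda_{n'}}=\bar q+O(L_n^{-c})$, and
\[
\operatorname{avg}_U\EE\,\E\av{(q_U-\bar q)^2}=\operatorname{avg}_U\EE\,\E\av{q_U^2}-\EE\,\E\av{\bar q^2}.
\]
By Lemma \ref{conv} both terms on the right tend to $\int q^2d\zeta$. The block $\Lambda_n$ is uniformly distributed among the $U$. This completes the proof of the theorem. \qed

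Let $\beta>1$, $q=q_{\Lambda_n}$ and $m_i=\int q^id\zeta$. By statement 2, $m_4>m_2^2$. The identities (\ref{GG}) with $r=2,3$ give Guerra's relation \cite{Gue},
\[
\E\big[\av{q^2}^2\big]\to\tfrac23m_2^2+\tfrac13m_4
\]
in probability over the environment. The sample to sample variance of $\av{q^2}$ thus tends to $(m_4-m_2^2)/3>0$. The Binder cumulant tends to $(3-m_4/m_2^2)/2<1$.

\section{Conclusions}

A nearest neighbor Gaussian Ising spin glass in three dimensions can have an ultrametric, non self-averaging overlap with a continuum of values. The same overlap is seen in large windows of a much larger system. No argument that applies to all translation invariant ergodic strengths of finite mean can therefore exclude Parisi's picture.

The result has clear limits. Our strengths are unbounded, vanish on many bonds and are correlated at all scales, and the limit is taken along the cubes $\Lambda_n$. We have not shown that the atomless part of $\zeta$ has a density, nor that the overlap vanishes exactly at high temperature. Whether the identically distributed couplings simulated in \cite{Mar} produce the same structure is not decided here.

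\end{document}
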